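\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\newtheorem{rem}[lemma]{Remark}
\newtheorem{conv}[lemma]{Convention}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\hull}[1]{\langle #1\rangle}

\begin{document}

\title{Cut-points and the bilipschitz type of asymptotic cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Sisto's theorem that an asymptotic cone with cut-points of a non-virtually cyclic group is determined, up to bilipschitz equivalence, by the bilipschitz types of its pieces. The corresponding theorem for relatively hyperbolic groups, due to Sisto and to Osin and Sapir, is deduced from it. The proof compares two cones directly by a back-and-forth argument. It uses neither universal tree-graded spaces nor the Continuum Hypothesis.
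\end{abstract}

\maketitle

\section*{Introduction}

Relatively hyperbolic groups, which go back to Gromov~\cite{Gr2}, are groups whose geometry is negatively curved away from the cosets of finitely many peripheral subgroups. Free products and non-uniform lattices of rank one are the basic examples.

Dru\c{t}u and Sapir~\cite{DS} characterized these groups in terms of asymptotic cones, the limits of rescaled Cayley graphs introduced in~\cite{Gr1,vDW}. The cones must be \emph{tree-graded}, that is, assembled in a tree-like way from subsets called pieces, and the pieces must be the limits of the peripheral cosets. They also showed that every cone with a cut-point has a \emph{minimal} tree-graded structure. Its pieces with more than one point are the maximal connected subsets that have no cut-points of their own and are not singletons. We call these the \emph{blocks} of the cone.

Sisto~\cite{Si} and Osin and Sapir~\cite{OS} discovered that, in both settings, the pieces determine the cone. Their proofs attach a type to each direction at a point, count the directions of each type, and identify the cone with a universal tree-graded space that is built separately. The purpose of this paper is to prove the same theorems without these constructions.

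\subsection*{Main results}

All groups are finitely generated. We denote by $C(G,\omega,\nu)$ the asymptotic cone of $G$ with ultrafilter $\omega$ and scaling sequence $\nu$.

\begin{thm}\label{relhyp:thm}
For $i=0,1$, let $G_i$ be a non-virtually cyclic group that is hyperbolic relative to a finite collection $\calH_i$ of proper subgroups, and write $C_i(\cdot)=C(\cdot,\omega_i,\nu_i)$ for some $\omega_i,\nu_i$. Suppose that, for $i=0,1$ and for each $H\in\calH_i$ such that $C_i(H)$ is not a real tree, there is $H'\in\calH_{1-i}$ such that $C_i(H)$ and $C_{1-i}(H')$ are bilipschitz equivalent. Then $C_0(G_0)$ and $C_1(G_1)$ are bilipschitz equivalent.
\end{thm}

This theorem is proved in~\cite{Si} and in~\cite{OS}. In~\cite{Si} the peripheral subgroups are taken to be infinite and of infinite index, which implies our assumptions on $G_i$ and $\calH_i$.

\begin{thm}\label{cut:thm}
Let $X$ and $Y$ be asymptotic cones of non-virtually cyclic groups, both with cut-points, and let $L\geq 1$. Suppose that each block of either space is $L$-bilipschitz equivalent to a block of the other. Then $X$ and $Y$ are $L$-bilipschitz equivalent.
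\end{thm}

This theorem is due to Sisto~\cite{Si}. Osin and Sapir~\cite{OS} have a version that assumes the Continuum Hypothesis. As in~\cite{Si}, the two cones may come from different ultrafilters.

Three observations shorten the proof. First, Theorem~\ref{relhyp:thm} follows from Theorem~\ref{cut:thm}, because the blocks of the cone of a relatively hyperbolic group are the blocks of the limits of its peripheral cosets. So there is only one case to treat, and hyperbolic elements are not needed.

Second, we record a geodesic by the compact set of its points that separate its ends. Transversal segments are then just intervals in this set and need no separate treatment. A single limiting argument realizes any such set, with prescribed blocks in its gaps, in continuum many directions (Proposition~\ref{realize:prop}).

Third, we build the equivalence on hulls of sets of cardinality less than the continuum. Such a hull uses fewer than continuum many directions at each point, so an unused direction is always available. Directions never have to be classified.

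Apart from standard properties of cones and geodesic spaces, we quote three facts, all from~\cite{DS}. They are Theorem~\ref{line:thm} and the two parts of Lemma~\ref{DS:lem}. No result of~\cite{Si} or~\cite{OS} is used. We do not reprove the explicit descriptions of the cones given in those papers.

\subsection*{Acknowledgments}

Several ideas below come from earlier work. Realizing a geodesic through finite approximations and saturation is taken from~\cite{Si}, as is the reparametrization in Lemma~\ref{transfer:lem}. Extending a partial map along an unused direction is the method by which universal real trees are shown to be unique~\cite{MNO,DP}, and it is also used in~\cite{Si}. Lemma~\ref{div:lem} is a form of the link between cut-points and divergence studied in~\cite{DMS}. Kent~\cite{Ke} embedded the universal real tree in cones with cut-points in a way that preserves separation, which is close to the case of Proposition~\ref{realize:prop} with no gaps. Finally, our blocks, hulls and chains are metric versions of Whyburn's cyclic elements, $A$-sets and cyclic chains~\cite[Chapter IV]{Wh}.

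\section{Asymptotic cones}

Set $\N=\{1,2,\dots\}$ and $\cc=2^{\aleph_0}$. Let $G$ be a group with a fixed finite generating set, let $\omega$ be a non-principal ultrafilter on $\N$, and let $\nu=(\nu_n)$ be a sequence of positive numbers with $\lim_\omega\nu_n=\infty$. Denote by $d_n$ the metric of the Cayley graph divided by $\nu_n$. The sequences $(g_n)$ in $G$ with $\lim_\omega d_n(1,g_n)<\infty$ form a group $\Gamma$. The \emph{asymptotic cone} $X=C(G,\omega,\nu)$ is the metric space obtained from $\Gamma$ and the pseudometric $\lim_\omega d_n(x_n,y_n)$. We write $[x_n]$ for the point represented by $(x_n)$, and $o=[1]$.

The space $X$ is complete and geodesic, and $|X|\leq\cc$. The group $\Gamma$ acts on $X$ transitively by isometries. Other choices of basepoint give isometric cones.

\begin{thm}[{\cite[Proposition 6.1]{DS}}]\label{line:thm}
If $G$ is not virtually cyclic, then $X$ is neither a point nor a line.
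\end{thm}

\subsection{Separating points}

\begin{defn}
For points $x,y$ of a geodesic space, $\Cut(x,y)$ is the set of points that lie on every path from $x$ to $y$.
\end{defn}

This set is compact, contains $x$ and $y$, and lies on every geodesic from $x$ to $y$. In a cone it can be detected in the Cayley graph.

\begin{lemma}\label{div:lem}
Let $x=[x_n]$, $p=[p_n]$ and $y=[y_n]$. Then $p\in\Cut(x,y)$ if and only if, for each $m\in\N$, the following holds for $\omega$-almost every $n$.
\begin{itemize}
\item[$(D_m)$] Every path from $x_n$ to $y_n$ of $d_n$-length at most $m$ comes within $d_n$-distance $1/m$ of $p_n$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that some $(D_m)$ fails for almost every $n$. Parametrize the offending paths as $m$-Lipschitz maps on $[0,1]$. Their ultralimit is a path from $x$ to $y$ that misses $p$.

Conversely, suppose that a path from $x$ to $y$ misses $p$, and choose $r>0$ so that its distance from $p$ exceeds $3r$. Take points $x=z^0,\dots,z^k=y$ on it with $d(z^i,z^{i+1})<r$. Represent them by sequences, using the given ones for $x$ and $y$, and join $z^i_n$ to $z^{i+1}_n$ by a geodesic. For almost every $n$, the resulting path has $d_n$-length less than $kr$ and stays farther than $2r$ from $p_n$. So $(D_m)$ fails when $m\geq\max\{kr,1/r\}$.
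\end{proof}

\subsection{Limits of finite configurations}

The next lemma is the form of saturation that we need. We give $X\times X$ the sum metric and the diagonal action of $\Gamma$.

\begin{lemma}\label{limit:lem}
Let $T$ be a set, and let $c_m:T\to X$, $m\in\N$, be maps with finite images, all contained in one ball. Let $\calE\subseteq X\times X$ be countable. Then there is a map $c:T\to X$ with the following properties, for all $r,s,t\in T$.
\begin{enumerate}
\item $d(c(s),c(t))=\lim_{m\to\infty} d(c_m(s),c_m(t))$ whenever this limit exists.
\item If $c_m(s)\in\Cut(c_m(r),c_m(t))$ for all large $m$, then $c(s)\in\Cut(c(r),c(t))$.
\item If $(u,v)\in\calE$ and the distance from $(c_m(s),c_m(t))$ to the orbit $\Gamma(u,v)$ tends to $0$, then $(c(s),c(t))\in\Gamma(u,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a representative $(z_n)$ of each $z\in X$. Write $\calE$ as an increasing union of finite sets $\calE_m$. Let $A_m$ be the set of $n$ such that, for all $x,p,y\in c_m(T)\cup\{o\}$ and $(u,v)\in\calE_m$,
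\begin{itemize}
\item[(a)] $|d_n(x_n,y_n)-d(x,y)|<1/m$;
\item[(b)] if $p\in\Cut(x,y)$, then $(D_m)$ holds for $x_n,p_n,y_n$;
\item[(c)] some $g\in G$ satisfies
\[d_n(gu_n,x_n)+d_n(gv_n,y_n)<d\big((x,y),\Gamma(u,v)\big)+1/m.\]
\end{itemize}
These are finitely many conditions, and each holds for almost every $n$. Hence $A_m\in\omega$.

Let $m(n)$ be the largest $m\leq n$ with $n\in A_m$, or $1$ if there is none. If $n\in A_M$ and $n\geq M$, then $m(n)\geq M$ and $n\in A_{m(n)}$. So $\lim_\omega m(n)=\infty$, and $n\in A_{m(n)}$ for almost every $n$. Define
\[c(t)=\big[(c_{m(n)}(t))_n\big].\]
This is a point of $X$, by (a) with $y=o$.

Property (1) follows from (a). Property (2) follows from (b) and Lemma~\ref{div:lem}, since $(D_m)$ implies $(D_M)$ for $m\geq M$. In the situation of (3), condition (c) provides $g_n\in G$ with $[g_nu_n]=c(s)$ and $[g_nv_n]=c(t)$. Finally $(g_n)=(g_nu_n)(u_n)^{-1}$ lies in $\Gamma$.
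\end{proof}

\section{Tree-graded spaces}

\begin{conv}
Until Subsection~\ref{relhyp:sec}, $X$ is any geodesic metric space.
\end{conv}

A \emph{branch at $p$} is a connected component of $X\setminus\{p\}$. Thus $p$ is a cut-point when there are at least two branches at $p$. Branches are open and arcwise connected. If $U$ is a branch at $p$, then $U\cup\{p\}$ contains every geodesic from a point of $U$ to $p$, so it is connected. A connected set that meets $U$ and misses $p$ is contained in $U$. The following facts are immediate from the definitions.
\begin{itemize}
\item[$(C1)$] $p\in\Cut(x,y)$ if and only if no branch at $p$ contains both $x$ and $y$. In this case $d(x,y)=d(x,p)+d(p,y)$.
\item[$(C2)$] $\Cut(x,y)\subseteq\Cut(x,z)\cup\Cut(z,y)$ for every $z$.
\item[$(C3)$] If $p,q\in\Cut(x,y)$, then $\Cut(p,q)\subseteq\Cut(x,y)$.
\end{itemize}

\subsection{Hulls and blocks}

\begin{defn}
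The \emph{hull} $\hull{S}$ of a non-empty set $S\subseteq X$ is the complement of the union of all the branches, at all points of $X$, that miss $S$.
\end{defn}

The hull is closed and contains $S$, and a branch meets $\hull{S}$ if and only if it meets $S$. In particular, $T\subseteq\hull{S}$ implies $\hull{T}\subseteq\hull{S}$. By $(C1)$,
\begin{equation}\label{hull:eq}
z\in\hull{S}\iff\bigcap_{s\in S}\Cut(z,s)=\{z\}.
\end{equation}
For example, the hull of a point is that point. We write $\hull{x,y}$ for the hull of $\{x,y\}$.

\begin{lemma}\label{hull:lem}
Let $S,T\subseteq X$ be non-empty.
\begin{enumerate}
\item Every arc with endpoints in $\hull{S}$ is contained in $\hull{S}$.
\item For each $x\in X$, the set $\bigcap_{s\in S}\Cut(x,s)$ contains a point $p$ of $\hull{S}$. If $x\notin\hull{S}$, then $x$ lies in a branch at $p$ that misses $S$.
\item The union of the hulls of the finite subsets of $S$ is dense in $\hull{S}$.
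\item Suppose that no branch at $p$ meets both $S$ and $T$. Then $p\in\Cut(z,w)$ for all $z\in\hull{S}$ and $w\in\hull{T}$. If moreover $p\in\hull{S}\cap\hull{T}$, then $\hull{S\cup T}=\hull{S}\cup\hull{T}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If the arc entered a branch at $q$ that misses $S$, it would pass through $q$ twice.

(2) The intersection is compact and contains $x$. Let $p$ be a point of it farthest from $x$, and let $q\in\bigcap_{s\in S}\Cut(p,s)$. By $(C3)$, $q\in\bigcap_{s\in S}\Cut(x,s)$. For any $s\in S$, $(C1)$ gives $d(x,s)=d(x,p)+d(p,q)+d(q,s)$, and so $d(x,q)=d(x,p)+d(p,q)$. Hence $q=p$, and $p\in\hull{S}$ by~\eqref{hull:eq}. The last assertion follows from $(C1)$.

(3) Let $z\in\hull{S}$ and $\epsilon>0$. By~\eqref{hull:eq} and compactness, there is a non-empty finite $F\subseteq S$ such that $\bigcap_{s\in F}\Cut(z,s)$ lies in the open $\epsilon$-ball around $z$. By (2), this intersection meets $\hull{F}$.

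(4) A branch at $p$ containing $z$ and $w$ would meet both $S$ and $T$, which proves the first assertion. For the second, the inclusion $\supseteq$ is clear, so let $z\notin\hull{S}\cup\hull{T}$. Then $z\neq p$. The branch $U$ at $p$ that contains $z$ misses one of the two sets, say $T$. Some branch $V$ containing $z$ misses $S$. As $p\in\hull{S}$, the branch $V$ misses $p$, so $V\subseteq U$. Thus $V$ misses $S\cup T$, and $z\notin\hull{S\cup T}$.
\end{proof}

\begin{defn}
A \emph{block} of a metric space is a maximal connected subset that has more than one point and has no cut-points of its own. A pair $(u,v)$ of distinct points of $X$ is \emph{inseparable} if $\Cut(u,v)=\{u,v\}$.
\end{defn}

\begin{lemma}\label{block:lem}
If $(u,v)$ is inseparable, then $\hull{u,v}$ is a block, and it is path-connected. If $u,v$ are distinct points of a connected set $Q$ without cut-points, then $(u,v)$ is inseparable and $Q\subseteq\hull{u,v}$, with equality when $Q$ is a block.
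\end{lemma}

\begin{proof}
Let $Q,u,v$ be as in the second sentence. For each $q\in X$, the set $Q\setminus\{q\}$ is connected, so it lies in a single branch at $q$. It follows that $(u,v)$ is inseparable. It also follows that every branch meeting $Q$ meets $\{u,v\}$, that is, $Q\subseteq\hull{u,v}$.

Now let $(u,v)$ be any inseparable pair, and set $P=\hull{u,v}$. By Lemma~\ref{hull:lem}(1), $P$ is path-connected. For $q\in P$, only one branch at $q$ meets $\{u,v\}$, so this branch contains $P\setminus\{q\}$. Any two points of $P\setminus\{q\}$ are joined by an arc in this branch, and the arc lies in $P$ by Lemma~\ref{hull:lem}(1). Hence $P$ has no cut-points. By the first paragraph, $P$ is a block, and it is the only block containing $u$ and $v$.
\end{proof}

\subsection{Chains}

Let $\ell>0$, and let $C\subseteq[0,\ell]$ be a compact set containing $0$ and $\ell$. A \emph{gap} of $C$ is a component $(a,b)$ of $[0,\ell]\setminus C$. A \emph{cell} of $C$ is either the closure $[a,b]$ of a gap or a degenerate interval $[a,a]$ with $a\in C$. Any two distinct cells $[a,b]$ and $[a',b']$ satisfy $b\leq a'$ or $b'\leq a$.

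\begin{defn}
A \emph{chain} from $x$ to $y$ is an isometric embedding $c:C\to X$, with $C$ as above, such that $c(0)=x$, $c(\ell)=y$, $c(C)\subseteq\Cut(x,y)$, and $(c(a),c(b))$ is inseparable for each gap $(a,b)$.
\end{defn}

For each cell $J=[a,b]$ we set $P_J=\hull{c(a),c(b)}$. This is a block or a point.

\begin{lemma}\label{chain:lem}
Any two distinct points $x,y$ are joined by a chain. For any chain $c$ from $x$ to $y$, the hull $\hull{x,y}$ is the union of the sets $P_J$. If $J=[a,b]$ and $J'=[a',b']$ are cells with $b\leq a'$, then
\begin{equation}\label{dist:eq}
d(z,z')=d(z,c(b))+(a'-b)+d(c(a'),z')
\end{equation}
for all $z\in P_J$ and $z'\in P_{J'}$.
\end{lemma}

\begin{proof}
Let $\gamma:[0,\ell]\to X$ be a geodesic from $x$ to $y$, and consider its restriction to $\gamma^{-1}(\Cut(x,y))$. For a gap $(a,b)$, the set $\Cut(\gamma(a),\gamma(b))$ lies in $\gamma([a,b])$, and by $(C3)$ it lies in $\Cut(x,y)$. So it equals $\{\gamma(a),\gamma(b)\}$, and the restriction is a chain.

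Now let $c:C\to X$ be any chain from $x$ to $y$. Since $c(C)\subseteq\Cut(x,y)$, we have $c=\gamma|_C$. Hence $c(C)\subseteq\hull{x,y}$ by Lemma~\ref{hull:lem}(1), and so each $P_J$ lies in $\hull{x,y}$. Conversely, let $z\in\hull{x,y}\setminus c(C)$. The closed sets
\[C_x=c^{-1}(\Cut(z,x)),\qquad C_y=c^{-1}(\Cut(z,y))\]
cover $C$ by $(C2)$ and are disjoint by~\eqref{hull:eq}. Also $0\in C_x$ and $\ell\in C_y$. Set $b=\min C_y$ and $a=\max(C_x\cap[0,b])$. Then $(a,b)$ is a gap, and $(C3)$ gives
\[\Cut(z,c(a))\cap\Cut(z,c(b))\subseteq\Cut(z,x)\cap\Cut(z,y)=\{z\}.\]
Thus $z\in P_{[a,b]}$.

It remains to prove~\eqref{dist:eq}. For $r\leq s\leq t$ in $C$ we have $c(s)\in\Cut(c(r),c(t))$, since otherwise we could reroute $\gamma$ to avoid $c(s)$. So no branch at $c(b)$ or at $c(a')$ meets both $\{c(a),c(b)\}$ and $\{c(a'),c(b')\}$. By Lemma~\ref{hull:lem}(4), $c(b)\in\Cut(z,z')$ and $c(a')\in\Cut(c(b),z')$. Now apply $(C1)$ twice.
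\end{proof}

\subsection{Relative hyperbolicity}\label{relhyp:sec}

We use the definitions of~\cite{DS}. A complete geodesic space is \emph{tree-graded} with respect to a family of closed geodesic subsets, its \emph{pieces}, if distinct pieces share at most one point and every simple geodesic triangle lies in a piece.

For a subgroup $H$ of $G$ and a cone $X$ of $G$, let $M_H\subseteq X$ be the set of points represented by sequences in $H$. For $g=(g_n)\in\Gamma$, the translate $gM_H$ is the limit of the cosets $g_nH$. The group $G$ is \emph{hyperbolic relative to} a non-empty finite collection $\calH$ of finitely generated subgroups if the following holds in every cone $X$ of $G$. The sets $gM_H$, for $g\in\Gamma$ and $H\in\calH$, are the pieces of a tree-graded structure, and two sequences of cosets that differ for almost every $n$ have limits sharing at most one point.

\begin{lemma}[{\cite[Lemmas 2.15 and 4.15]{DS}}]\label{DS:lem}
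\leavevmode
\begin{enumerate}
\item In a tree-graded space, a path-connected subset without cut-points is contained in a piece.
\item If $G$ is hyperbolic relative to $\calH$, then each $H\in\calH$ is quasi-convex, and hence undistorted, in $G$. In particular, $M_H\subseteq C(G,\omega,\nu)$ is bilipschitz equivalent to $C(H,\omega,\nu)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{reduce:lem}
Let $G$ be non-virtually cyclic and hyperbolic relative to a collection $\calH$ of proper subgroups, and let $X$ be a cone of $G$. Then $X$ has a cut-point, and the blocks of $X$ are exactly the blocks of the pieces $gM_H$.
\end{lemma}

\begin{proof}
If $X$ had no cut-point, it would be a piece by Lemma~\ref{DS:lem}(1), so $X=M_H$ for some $H\in\calH$. For $h\in G\setminus H$, the distinct cosets $H$ and $hH$ would then both have limit $X$. This is impossible, as $X$ is not a point.

A block of $X$ is path-connected by Lemma~\ref{block:lem}. So it lies in a piece, and it is clearly a block of that piece. Conversely, a block $B$ of a piece $M$ lies in a block $B'$ of $X$, again by Lemma~\ref{block:lem}. A piece containing $B'$ shares two points with $M$, so it equals $M$. Then $B=B'$ by maximality.
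\end{proof}

\section{Bilipschitz type of asymptotic cones}

\begin{conv}
From now on $X$ is a cone of a non-virtually cyclic group, and it has a cut-point. By homogeneity, every point of $X$ is a cut-point.
\end{conv}

\subsection{Finding branches}

\begin{lemma}\label{branch:lem}
\leavevmode
\begin{enumerate}
\item Every branch at a point $p$ contains points at each positive distance from $p$.
\item There is a non-trivial geodesic segment $\sigma$ such that at each interior point of $\sigma$ there is a branch that misses $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By homogeneity there is $\delta>0$ such that, at each $x\in X$, at least two branches contain points at distance $\delta$ from $x$. Let $U$ be a branch at $p$, and let $x\in U$. One of these two branches at $x$ misses $p$. So it lies in $U$, and it contains a point $y$ with $d(p,y)=d(p,x)+\delta$. Hence $U$ is unbounded. The claim follows by moving along geodesics towards $p$.

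(2) Suppose first that there is an inseparable pair $(u,v)$, and let $\sigma$ be a geodesic from $u$ to $v$. For an interior point $q$ of $\sigma$, the set $\sigma\setminus\{q\}$ lies in a single branch at $q$. Any other branch at $q$ misses $\sigma$.

If there is no inseparable pair, then chains have no gaps. So a geodesic is contained in every path joining its endpoints, and $X$ is a real tree. It is not a line, by Theorem~\ref{line:thm}. Being homogeneous, it therefore has at least three branches at each point, and any non-trivial segment will do.
\end{proof}

\subsection{Realizing chains}

\begin{prop}\label{realize:prop}
Let $\ell>0$, and let $C\subseteq[0,\ell]$ be a compact set containing $0$ and $\ell$. For each gap $I=(a,b)$, let $(u_I,v_I)$ be an inseparable pair in $X$ with $d(u_I,v_I)=b-a$. Then, for each $p\in X$, there are $\cc$ chains $c:C\to X$ that start at $p$, end in pairwise distinct branches at $p$, and satisfy $(c(a),c(b))\in\Gamma(u_I,v_I)$ for every gap $I=(a,b)$.
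\end{prop}

\begin{proof}
In the first three steps we fix $m\in\N$.

\smallskip\noindent\textbf{Step 1. Subdividing $C$.}
Mark $0$ and $\ell$. For each multiple $r$ of $1/m$ in $[0,\ell]$, also mark $\max(C\cap[0,r])$ and $\min(C\cap[r,\ell])$. Let $0=t_0<\dots<t_k=\ell$ be the marked points. An interval $(t_i,t_{i+1})$ longer than $1/m$ contains some such $r$, so it is a gap. Consequently every gap longer than $1/m$ is one of these intervals. Also, each $t\in C$ is within $1/m$ of the largest $t_i\leq t$, which we denote by $t_{i(t)}$.

\smallskip\noindent\textbf{Step 2. An approximate chain in a given branch.}
Let $V$ be a branch at a point $q$. We construct a map $c_V:C\to X$ with finite image such that
\begin{itemize}
\item[(a)] $c_V(0)=q$, $c_V(\ell)\in V$ and $c_V(C)\subseteq\Cut(q,c_V(\ell))$;
\item[(b)] $d(c_V(s),c_V(t))$ is within $2/m$ of $|s-t|$, for all $s,t\in C$;
\item[(c)] $(c_V(a),c_V(b))$ is within $1/m$ of $\Gamma(u_I,v_I)$, for each gap $I=(a,b)$ longer than $1/m$.
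\end{itemize}
Fix $\epsilon>0$ smaller than $1/(km)$ and smaller than every $t_{i+1}-t_i$. Starting from $x_0=q$ and $V_0=V$, we choose points $x_i$ and branches $V_i$ at $x_i$ inductively.

If $(t_i,t_{i+1})$ is not a gap, let $x_{i+1}$ be a point of $V_i$ at distance $t_{i+1}-t_i$ from $x_i$. It exists by Lemma~\ref{branch:lem}(1).

If $(t_i,t_{i+1})$ is a gap $I$, use the same lemma and transitivity to find $g\in\Gamma$ with $gu_I\in V_i$ and $d(x_i,gu_I)=\epsilon$. Set $x_{i+1}=gv_I$. The pair $(gu_I,gv_I)$ is inseparable, and the choice of $\epsilon$ ensures that neither of its points is $x_i$. So its points lie in the same branch at $x_i$, and $x_{i+1}\in V_i$.

In both cases $d(x_i,x_{i+1})$ is within $\epsilon$ of $t_{i+1}-t_i$. Let $V_{i+1}$ be a branch at $x_{i+1}$ that misses $x_i$. The connected set $V_{i+1}\cup\{x_{i+1}\}$ misses $x_i$ and meets $V_i$, so $V_{i+1}\subseteq V_i$.

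For $h\leq i<j$ we now have $x_j\in V_i$ and $x_h\notin V_i$, and therefore $x_i\in\Cut(x_h,x_j)$. By $(C1)$, $d(x_h,x_j)$ is the sum of the $d(x_i,x_{i+1})$ over $h\leq i<j$. This sum is within $k\epsilon<1/m$ of $t_j-t_h$. By Step 1, the map $c_V(t)=x_{i(t)}$ satisfies (a), (b) and (c).

\smallskip\noindent\textbf{Step 3. Many approximate chains.}
Let $\sigma$ be as in Lemma~\ref{branch:lem}(2). Choose distinct interior points $q_\tau$ of $\sigma$, indexed by $\tau\in\{0,1\}^m$, all within $1/m$ of each other. Let $V_\tau$ be a branch at $q_\tau$ that misses $\sigma$, and write $c_\tau$ for $c_{V_\tau}$. If $\tau\neq\tau'$, the connected set $V_{\tau'}\cup\{q_{\tau'}\}$ misses $q_\tau$ and is not contained in $V_\tau$, so it misses $V_\tau$. Hence
\begin{itemize}
\item[(d)] $d(c_\tau(0),c_{\tau'}(0))\leq1/m$ and $c_\tau(0)\in\Cut(c_\tau(\ell),c_{\tau'}(\ell))$ for $\tau\neq\tau'$.
\end{itemize}

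\smallskip\noindent\textbf{Step 4. Passing to the limit.}
Let $T=\{0,1\}^\N\times C$, and set $c_m(\xi,t)=c_{\xi|m}(t)$, where $\xi|m$ consists of the first $m$ terms of $\xi$. The images of these maps are finite and lie within $\ell+2$ of $\sigma$. Apply Lemma~\ref{limit:lem}, with $\calE$ the set of pairs $(u_I,v_I)$, to obtain $c:T\to X$.

By (b), each $c(\xi,\cdot)$ is an isometric embedding. By (c), it sends the ends of each gap $I$ to a translate of $(u_I,v_I)$, which is an inseparable pair. By (a), it is then a chain. Distinct $\xi,\xi'$ have $\xi|m\neq\xi'|m$ for all large $m$. So (d) shows that all these chains start at the same point and end in pairwise distinct branches at that point. Finally, translate that point to $p$ by an element of $\Gamma$.
\end{proof}

\subsection{Building the equivalence}

Let $X$, $Y$ and $L$ be as in Theorem~\ref{cut:thm}. We first match hulls of pairs of points.

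\begin{lemma}\label{transfer:lem}
Let $p,x$ be distinct points of $X$, and let $p'\in Y$. There are $\cc$ points $x'\in Y$, lying in pairwise distinct branches at $p'$, for which there is an $L$-bilipschitz bijection $h:\hull{p,x}\to\hull{p',x'}$ with $h(p)=p'$.
\end{lemma}

\begin{proof}
Let $c:C\to X$ be a chain from $p$ to $x$, with $C\subseteq[0,\ell]$. For each gap $I=(a,b)$, choose an $L$-bilipschitz bijection $f_I$ from the block $P_{[a,b]}$ to a block of $Y$. Set $u_I=f_I(c(a))$ and $v_I=f_I(c(b))$. By Lemma~\ref{block:lem}, the pair $(u_I,v_I)$ is inseparable and the image of $f_I$ is $\hull{u_I,v_I}$.

Let $\rho:[0,\ell]\to[1/L,L]$ be equal to $1$ on $C$ and to $d(u_I,v_I)/(b-a)$ on each gap $I=(a,b)$. Then $s(t)=\int_0^t\rho$ defines an increasing $L$-bilipschitz map. The gaps of $s(C)$ are the intervals $s(I)$, and $s(I)$ has length $d(u_I,v_I)$. Apply Proposition~\ref{realize:prop} in $Y$ to the set $s(C)$, these pairs and the point $p'$. Let $c'$ be any of the resulting chains, let $x'$ be its endpoint, and denote by $P'_{s(J)}$ the sets attached to its cells.

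For each cell $J=[a,b]$ of $C$ there is an $L$-bilipschitz bijection $h_J:P_J\to P'_{s(J)}$ with
\[h_J(c(a))=c'(s(a)),\qquad h_J(c(b))=c'(s(b)).\]
Indeed, this is trivial if $a=b$. Otherwise we compose $f_I$, for $I=(a,b)$, with the translation taking $(u_I,v_I)$ to $(c'(s(a)),c'(s(b)))$.

Compare~\eqref{dist:eq} for $c$ and for $c'$. Each of the three summands changes by a factor between $1/L$ and $L$. Hence, for all cells $J,J'$ and all $z\in P_J$, $z'\in P_{J'}$,
\[d(z,z')/L\leq d(h_J(z),h_{J'}(z'))\leq L\,d(z,z').\]
In particular, the maps $h_J$ agree where their domains overlap. By Lemma~\ref{chain:lem}, their union is the required bijection.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cut:thm}]
A \emph{matching} is a triple $(S,S',f)$, where $S\subseteq X$ and $S'\subseteq Y$ are non-empty and $f:\hull{S}\to\hull{S'}$ is an $L$-bilipschitz bijection. An \emph{extension} of a matching is a matching in which $S$ and $S'$ are enlarged and $f$ is extended.

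\smallskip\noindent\textbf{Adding a point.}
Let $(S,S',f)$ be a matching with $|S|,|S'|<\cc$, and let $x\in X\setminus\hull{S}$. By Lemma~\ref{hull:lem}(2), $x$ lies in a branch that misses $S$ at some point $p\in\hull{S}$. Set $p'=f(p)$. Fewer than $\cc$ branches at $p'$ meet $S'$. So we can choose $x'$ and $h$ as in Lemma~\ref{transfer:lem}, with $x'$ in a branch at $p'$ that misses $S'$. By Lemma~\ref{hull:lem}(4),
\[\hull{S\cup\{p,x\}}=\hull{S}\cup\hull{p,x},\]
and $d(z,w)=d(z,p)+d(p,w)$ for all $z\in\hull{S}$ and $w\in\hull{p,x}$. The same statements hold for $S',p',x'$. Therefore
\[(S\cup\{p,x\},\ S'\cup\{p',x'\},\ f\cup h)\]
is a matching. By symmetry, we can add a point of $Y$ in the same way.

\smallskip\noindent\textbf{Taking unions.}
Consider a transfinite sequence of matchings $(S_\alpha,S'_\alpha,f_\alpha)$, each extending the previous ones, and set $S=\bigcup S_\alpha$ and $S'=\bigcup S'_\alpha$. By Lemma~\ref{hull:lem}(3), $\bigcup f_\alpha$ is an $L$-bilipschitz bijection between dense subsets of $\hull{S}$ and $\hull{S'}$. These hulls are closed, hence complete. So $\bigcup f_\alpha$ extends to a map $f$ for which $(S,S',f)$ is a matching.

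\smallskip\noindent\textbf{Conclusion.}
Write $X=\{x_\alpha:\alpha<\cc\}$ and $Y=\{y_\alpha:\alpha<\cc\}$. Start with a matching between two singletons. To pass from stage $\alpha$ to stage $\alpha+1$, add $x_\alpha$ and then $y_\alpha$, unless they already lie in the respective hulls. At limit stages, take unions. At each stage $\alpha<\cc$ both sets have cardinality at most $|\alpha|+\aleph_0<\cc$, so the construction can continue. At stage $\cc$ we obtain an $L$-bilipschitz bijection $X\to Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{relhyp:thm}]
Set $X_i=C_i(G_i)$. Both spaces have cut-points, by Lemma~\ref{reduce:lem}. For $i=0,1$ and each $H\in\calH_i$ such that $C_i(H)$ is not a real tree, the hypothesis and Lemma~\ref{DS:lem}(2) give a bilipschitz bijection from $M_H\subseteq X_i$ to some $M_{H'}\subseteq X_{1-i}$. Let $L$ be a common constant for these finitely many maps.

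By Lemma~\ref{reduce:lem}, each block of $X_i$ is a translate of a block $B$ of some $M_H$. Homeomorphisms preserve blocks, and real trees have none, so $C_i(H)$ is not a real tree. The chosen map sends $B$ onto a block of $M_{H'}$, which is a block of $X_{1-i}$. Thus Theorem~\ref{cut:thm} applies.
\end{proof}

\begin{rem}
The converse of Theorem~\ref{cut:thm} holds because homeomorphisms preserve blocks. Taking $L=1$, two cones as in the theorem are isometric if and only if the same isometry types occur among their blocks.
\end{rem}

\begin{rem}
Proposition~\ref{realize:prop} with $C=[0,1]$ gives $\cc$ geodesics that leave any given point through distinct branches. No two points on one of these geodesics are inseparable, so it meets each block in at most one point. This recovers the result of~\cite{Si} that the transversal trees of the minimal structure have valency $2^{\aleph_0}$.
\end{rem}

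\end{document}
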